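# Near-Optimal Lower Bounds on the Complexity of Mixed-Integer Programs for the Traveling Salesman Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traveling salesman problem on $n$ nodes has polynomial-size mixed-integer programming (MIP) formulations with $O(n\log n)$ integer variables. We show that every formulation of polynomial or quasi-polynomial size needs $\Omega(n\log n/\log\log n)$ integer variables, regardless of their range and of the coefficients. This improves the bound $\Omega(n/\log n)$ of Cevallos, Weltge & Zenklusen (SODA 2018) and leaves a gap of $\log\log n$. The bound also holds for mixed-integer semidefinite formulations.

Earlier proofs convert a MIP formulation into an approximate extended formulation of the whole polytope. This cannot give a superlinear bound, since the polytope has extension complexity $2^{O(n)}$. We show instead that a formulation with too few integer variables has a slice on which integrality has almost no effect, and that this slice approximates the correlation polytope. The proof combines information theory with the subspace flatness theorem and the weak polynomial Freiman–Ruzsa theorem.

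## 1 Introduction

Different MIP formulations of one problem can use very different numbers of integer variables. For the traveling salesman problem (TSP) on nodes $[n]$, the formulation of Miller, Tucker & Zemlin [14] is

$$\min\Big\{c^\intercal x:\ x_{vw}\in\{0,1\},\ \ x(\delta^{\rm in}(v))=x(\delta^{\rm out}(v))=1,\ \ u_w\ge u_v+1-n(1-x_{vw})\ \text{ for } w\ne 1\Big\}.$$

It has polynomial size and $\Theta(n^2)$ integer variables. Cevallos, Weltge & Zenklusen [2] reduced this number to $O(n\log n)$. For matchings, cuts, stable sets and knapsacks, $O(n)$ integer variables suffice. One might expect the same for the TSP. A tour is described by $n$ integers, such as the positions of the nodes, and the problem can be solved in time $2^{O(n)}$ [9].

We use the following definition from [2]. A *MIP formulation* of a polytope $\Pi$ consists of a polyhedron $Q$ and affine maps $\sigma,\pi$ such that

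$$\Pi=\operatorname{conv}\{\pi(y): y\in Q,\ \sigma(y)\in\mathbb Z^k\}.$$

It has $k$ *integer variables*, and its *size* is the number of facets of $Q$. An equivalent definition in terms of objective functions is given in [19]. In a *semidefinite* formulation of size $s$, the set $Q$ is an affine slice of the cone of positive semidefinite $s\times s$ matrices.

Hildebrand, Weismantel & Zenklusen [10] proved that small formulations of the matching polytope need $\Omega(\sqrt{n/\log n})$ integer variables. The general method of [2] gives $\Omega(n/\log n)$ for matchings, cuts and the TSP. Schade, Sinha & Weltge [19] obtained $\Omega(n/\log^2 n)$ for stable sets and knapsacks. These results leave open whether the TSP really needs more integer variables than the other problems. We show that it does.

**Theorem 1.1.** *There is a constant $\delta>0$ such that the following holds for all large $n$ and all $n\le s\le 2^{n^{\delta}}$. Every MIP formulation of size at most $s$ of the symmetric or asymmetric traveling salesman polytope on $n$ nodes has at least*
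$$\delta\cdot\frac{n\log n}{\log\log s}$$
*integer variables. The same holds for semidefinite formulations.*

Thus the formulation of [2] is optimal up to a factor $O(\log\log n)$ among formulations of quasi-polynomial size. No formulation of size $2^{n^{o(1)}}$ has $O(n)$ integer variables.

The proofs in [2, 19] turn a formulation with $k$ integer variables into an approximate extended formulation whose size grows at least exponentially in $k$. Dynamic programming gives an exact extended formulation of size $2^{O(n)}$ for the TSP, so such a comparison yields at most a linear bound. We derive Theorem 1.1 from a statement about slices of $Q$. Let $\mathrm{COR}(N)=\operatorname{conv}\{xx^\intercal:x\in\{0,1\}^N\}$.

**Theorem 1.2.** *There is a constant $\delta>0$ such that the following holds for all large $n$ and all $\log n\le N\le n^\delta$. Let $(Q,\sigma,\pi)$ be a formulation of the traveling salesman polytope in which $Q$ is any convex set and $k\le\delta n\log n/\log N$. Then there are an affine subspace $L$ and an affine map $\tau$ such that:*

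1. *$\mathrm{COR}(N)\subseteq\tau(Q\cap L)$.*
2. *If $\langle D,Y\rangle\le\gamma$ is valid for $\mathrm{COR}(N)$ and all entries of $D$ lie in $[-1,1]$, then $\langle D,Y\rangle\le\gamma+N^{-2}$ is valid for $\tau(Q\cap L)$.*

Braun, Fiorini, Pokutta & Steurer [1] proved that a polyhedron has $2^{\Omega(N)}$ facets if it has an affine image that contains $\mathrm{COR}(N)$ and satisfies $\langle 2\operatorname{diag}(a)-aa^\intercal,Y\rangle\le2$ for all $a\in\{0,1\}^N$. These inequalities hold on $\mathrm{COR}(N)$ with right-hand side $1$. Taking $N$ to be a large multiple of $\log s$ therefore gives the linear case of Theorem 1.1.

Our proof starts by restricting to tours whose integer variables agree modulo some $m$. Residue classes have been used in this way for mixed-integer representability [13] and in integer programming algorithms [4]. We then need a hard structure inside an arbitrary family of $n^{(1-\delta)n}$ tours. The closest earlier work on such families is by Deineko & Woeginger [5] and Gutin & Yeo [8]. The latter show that a family searchable in polynomial time has fewer than $(n-j)!$ tours for every fixed $j$, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

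Our hard structure lies in a face on which several long paths are fixed. The main difficulty is that some integer combinations of the variables take few values on this face, so that a fractional point cannot be rounded. We show that, for random paths, these combinations are sums of combinations that each belong to a single path. Here we use theorems of Reis & Rothvoss [17] and of Gowers, Green, Manners & Tao [7]. We also use three standard techniques: conditioning to remove correlations [16], dependent random choice [6], and second-moment planting [15].

We do not know whether the factor $\log\log n$ can be removed. It comes from the modulus $m$, which is polylogarithmic in our proof.

**Structure.** Section 2 describes the hard structure and reduces Theorem 1.2 to Theorem 2.2, a statement about arbitrary maps from tours to $\mathbb Z^k$. Section 3 explains the strategy and states three propositions. Section 4 collects tools, and Section 5 contains the proofs. The appendices treat semidefinite formulations and a lemma on stationary processes.

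## 2 Instances

### 2.1 Directed tours

It suffices to consider the asymmetric problem. Split each node $v$ into $v^-$ and $v^+$. The undirected tours that use all edges $v^-v^+$, and otherwise only edges $u^+v^-$, form a face of the symmetric polytope on $2n$ nodes. This face is affinely isomorphic to the asymmetric polytope. For $2n+1$ nodes, subdivide one edge $v^-v^+$. A formulation restricts to a face by intersecting $Q$ with the preimage of a supporting hyperplane.

From now on, a *tour* is a directed Hamiltonian cycle on $[n]$, identified with its characteristic vector. A *word* is a sequence of nodes. A tour *contains* a word if it visits these nodes consecutively.

### 2.2 Gadget

A *gadget* consists of a nonempty word $W$, called its *wire*, a node $v$, and three nodes $a,b,c$, called its *ports*. We require that each of the words

$$P^1=avWb,\qquad P^0=Wvc$$

consists of distinct nodes, and we put $P^*=W$. Let $w$ and $w'$ be the first and last node of $W$. Every tour $F$ containing $W$ satisfies

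$$F_{av}+F_{w'v}\le1,\qquad F_{w'b}+F_{w'v}\le1,\qquad F_{vw}+F_{w'v}\le 1,\qquad F_{vw}+F_{vc}\le1.\tag{1}$$

The third inequality excludes the subtour $vWv$, and the others are degree constraints. All four are tight if and only if $F$ contains $P^1$ or $P^0$. We call these the *states* $1$ and $0$. State $1$ *uses* the ports $a$ and $b$, and state $0$ uses $c$.

### 2.3 Systems of gadgets

Take a variable $\bar x_u$ for each $u\in[2N]$. For each pair $u<w$, take four more variables and the equations

$$y_{uw}+y'_{uw}+\bar x_u=1,\qquad y_{uw}+y''_{uw}+\bar x_w=1,\qquad y'_{uw}+y''_{uw}+y'''_{uw}=1.\tag{2}$$

For each $x\in\{0,1\}^{2N}$ there is exactly one $0/1$ solution with $\bar x=\mathbf 1-x$, and it has $y_{uw}=x_ux_w$.

Represent a variable that occurs $r$ times in (2) by a *chain* of $2r-1$ gadgets. The first two gadgets share their port $c$, the second and third share their port $b$, and so on alternately. The odd-numbered gadgets stand for the $r$ occurrences. For each equation, the three corresponding gadgets share their port $a$.

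A *system* is a choice of gadgets with these identifications. It has $t$ gadgets, where $N\le t\le36N^2$. It is *proper* if the nodes $v_1,\dots,v_t$ are distinct and the wires have distinct last nodes.

A *pattern* $\omega\in\{0,1,*\}^t$ selects the words $P_i^{\omega_i}$, where the symbol $*$ uses no port. It is *admissible* if no shared port is used twice. For $x\in\{0,1\}^{2N}$, let $\omega(x)$ give each odd-numbered gadget the value of its variable and each even-numbered gadget the opposite value. This pattern uses every shared port exactly once.

**Lemma 2.1.** *For a proper system there are affine maps $\Phi$ and $\tau_0$ such that every tour $F$ containing all wires has the following properties.*

1. *$\Phi(F)\in\{0,1,\dots,6t\}$, and $\tau_0(F)$ is a $0/1$ matrix of order $2N$.*
2. *If $\Phi(F)=0$, then $\tau_0(F)=xx^\intercal$ for some $x\in\{0,1\}^{2N}$.*
3. *If $F$ contains the words selected by $\omega(x)$, then $\Phi(F)=0$ and $\tau_0(F)=xx^\intercal$.*

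*Proof.* At a shared port $a$, the arcs $av_i$ of the gadgets sharing it are distinct, so a tour uses at most one of them. The same holds for the arcs $w_i'b$ at a shared port $b$ and the arcs $v_ic$ at a shared port $c$. Let $\Phi$ be the total slack of these inequalities and of (1).

Then $\Phi(F)=0$ says that every gadget is in one of its states and every shared port is used exactly once. In that case the states alternate along each chain and satisfy (2). Let $\tau_0$ read $1-\bar x_u$ and $y_{uw}$ from the arc $av$ of the first gadget of the respective chain. ∎

### 2.4 Rounding on the face of the wires

For $Z\subseteq\mathbb R^k$, let $\operatorname{dir}Z$ be the span of $Z-Z$. For a positive integer $\lambda$, a subspace $V$ is *$\lambda$-covered* by a convex set $C$ if

$$V\subseteq\lambda C+\mathbb Z^k.$$

Our main technical result is the following.

**Theorem 2.2.** *There are constants $\delta_1>0$ and $c_1\in\mathbb N$ such that the following holds for all large $n$, all $\log n\le N\le n^{\delta_1}$ and all $k\le\delta_1n\ln n$. Let $\mathcal F_0$ be a family of at least $n^{(1-\delta_1)n}$ tours, and let $z:\mathcal F_0\to\mathbb Z^k$ be any map. Then there are a proper system, a set $X\subseteq\{0,1\}^{2N}$ with $|X|>2^{2N-1}$, and tours $F_x\in\mathcal F_0$ for $x\in X$ such that:*

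1. *$F_x$ contains the words selected by $\omega(x)$.*
2. *$\operatorname{dir}\{z(F_x):x\in X\}$ is $N^{c_1}$-covered by $C=\operatorname{conv}\{z(F):F\in\mathcal F_0\text{ contains all wires}\}$.*

*Proof of Theorem 1.2.* Put $\lambda=N^{c_1}$ and $m=16N^4t\lambda=N^{O(1)}$. Each tour $F$ is a vertex of the polytope, so it has a lift $y_F\in Q$ with $\pi(y_F)=F$ and $\sigma(y_F)\in\mathbb Z^k$. Choose $r\in\mathbb Z^k$ such that the family $\mathcal F_0$ of tours with $\sigma(y_F)\equiv r\pmod m$ is largest. For small $\delta$,

$$|\mathcal F_0|\ge(n-1)!/m^k\ge n^{(1-\delta_1)n}.$$

Define $z(y)=(\sigma(y)-r)/m$ and apply Theorem 2.2 to $z(F)=z(y_F)$.

By the Sauer–Shelah lemma [18], there is a set of $N$ coordinates on which $X$ realizes all $0/1$ vectors. Let $\tau_1$ be the corresponding principal submatrix of $\tau_0$. Set $\tau=\tau_1\circ\pi$ and $L=\operatorname{aff}\{y_{F_x}:x\in X\}$. Then the first assertion holds.

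For the second, we may assume that $\gamma$ is the maximum over $\mathrm{COR}(N)$, so $0\le\gamma\le N^2$. By Lemma 2.1, the affine function

$$f=\gamma-\langle D,\tau_1(\cdot)\rangle+N^2\Phi$$

takes values in $[0,8N^2t]$ on all tours containing the wires.

Let $p\in Q\cap L$. Then $z(p)$ is an integer vector plus a vector in the covered subspace. Hence there is a convex combination $q$ of lifts of tours containing the wires such that $(m-\lambda)z(p)+\lambda z(q)\in\mathbb Z^k$. The point

$$p'=(1-\lambda/m)\,p+(\lambda/m)\,q$$

lies in $Q$ and has $\sigma(p')\in\mathbb Z^k$. So $\pi(p')$ is a convex combination of tours. It has value $1$ on all arcs of the wires, and therefore $f(\pi(p'))\ge0$. Since $f(\pi(q))\le8N^2t$, we get $f(\pi(p))\ge-N^{-2}$. Finally, $\Phi(\pi(p))=0$ because $p\in L$. ∎

## 3 Proof strategy

We now turn to Theorem 2.2. Put

$$K=\lceil n^\kappa\rceil,\qquad \eta=K^{-4},\qquad M=K^{142},\qquad T=K^{151},$$

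and let $\Lambda$ be the largest power of two not exceeding $K^{1/4}$. All exponents hidden in $K^{O(1)}$ are absolute constants. We choose $\kappa>0$ so small that these quantities are at most $\sqrt n$. Then we choose $\delta_1$ sufficiently small in terms of $\kappa$. In particular, $t\le K$. Entropies are measured in nats.

### 3.1 A dense family

Write $\dim\mathcal F$ for the dimension of $\operatorname{aff}z(\mathcal F)$. Choose a nonempty $\mathcal F\subseteq\mathcal F_0$ that maximizes $|\mathcal F|e^{-\dim\mathcal F}$. Then $|\mathcal F|\ge e^{-k}|\mathcal F_0|\ge n^{(1-2\delta_1)n}$. After an affine change of lattice coordinates, we may assume that $\operatorname{aff}z(\mathcal F)=\mathbb R^k$, possibly with smaller $k$. By maximality, every nonempty $\mathcal F'\subseteq\mathcal F$ satisfies

$$k-\dim\mathcal F'\le\ln(|\mathcal F|/|\mathcal F'|).\tag{3}$$

Let $F$ be uniform on $\mathcal F$. For a random variable $\Gamma$, let $A(\Gamma)$ be the affine hull of the support of $z(F)$ given $\Gamma$. Let $U(\Gamma)$ be the space of affine functions that vanish on $A(\Gamma)$. Averaging (3) gives

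$$\mathbb E\dim U(\Gamma)\le\mathbf I(F:\Gamma)\le\mathbf H(\Gamma).\tag{4}$$

### 3.2 Windows and labels

A *window* is the word of length $\Lambda+3$ read along $F$ from a uniformly random node. A *batch* is a sequence of $T$ windows that are independent given $F$. For batches $B_1,\dots,B_t$, let $C(B_1,\dots,B_t)$ be the convex hull of the points $z(F')$, where $F'\in\mathcal F$ contains all their windows.

A *scheme* consists of a random variable $G$, jointly distributed with $F$, and functions $\phi_1,\dots,\phi_t$. Draw batches $B_1,\dots,B_t$ that, given $F$, are independent of each other and of $G$. The $i$-th *label* is

$$O_i=(B_i,\phi_i(F,G,B_i)).$$

Thus a label adds information about $F$ to one batch without looking at the other batches. The first proposition says that such information accounts for all obstructions to rounding.

**Proposition 3.1.** *There are a scheme with $\mathbf H(G,O_i)\le K^{O(1)}$ for all $i$ and an integer $\lambda_1=N^{O(1)}$ such that, with probability at least $1-\eta$,*
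$$\operatorname{dir}\big(A(G,O_1)\cap\dots\cap A(G,O_t)\big)\ \text{ is $\lambda_1$-covered by }\ C(B_1,\dots,B_t).\tag{5}$$

Fix this scheme. Write $U_i=U(G,O_i)$, and let $E^*=K^{O(1)}$ be an upper bound on $1+\sum_i\mathbf H(G,O_i)$. Call an outcome of $(G,O_1,\dots,O_t)$ *good* if (5) holds and $\dim U_i\le E^*/\eta$ for all $i$. By (4) and Markov's inequality, the outcome is good with probability at least $1-2\eta$.

Next we make the labels nearly independent, both as random variables and in the sense of linear algebra. For a distribution of $F$ and a word $P$, let $\mu(P)$ be the probability that the walk along $F$ from a uniformly random node begins with $P$. We also write $\mu$ for the distribution of a window.

**Proposition 3.2.** *There are an event $\mathcal E$ that fixes $G$ and a space $R_0$ of affine functions vanishing at $z(F)$ whenever $\mathcal E$ occurs, with the following properties. Condition on $\mathcal E$, and draw fresh batches and labels.*

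- *(a) $\mathbf H(F)\ge(1-11\delta_1)n\ln n$.*
- *(b) The outcome is good with probability at least $1-10\eta$.*
- *(c) The distribution of $(O_1,\dots,O_t)$ is within statistical distance $\eta$ of the product of its marginals. The distribution of a batch is within $\eta$ of $\mu^{\otimes T}$.*
- *(d) For every $i$ and every fixed space $R$ of affine functions with $\dim R\le3tE^*/\eta$, we have $(U_i+R_0)\cap(R+R_0)=R_0$ with probability at least $1-2\eta$.*

Here the spaces $U_i$ and the notion of a good outcome keep their meaning from before the conditioning.

### 3.3 Random systems

The last proposition does not involve $z$. It provides a system whose words are not much more concentrated than random words of a tour.

**Proposition 3.3.** *If a random tour satisfies (a), then there is a random system, with wires of a fixed length at most $\Lambda$, that has the following properties.*

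- *(i) For every admissible pattern $\omega$, every $I\subseteq[t]$ and all words $p_i$,*
$$\Pr[P_i^{\omega_i}=p_i\text{ for all }i\in I]\le\prod_{i\in I}M\mu(p_i).$$
- *(ii) Given all other gadgets, the wire of gadget $i$ equals any word $p$ with probability at most $M\mu(p)$.*
- *(iii) The system is proper with probability $1-o(1)$.*

### 3.4 Main argument

We hide each of the three words of gadget $i$ in a batch and attach a label to it. By (i) and (c), the labels selected by an admissible pattern look like the labels of a single random tour. This gives the tours $F_x$.

It also gives a covered subspace for each of the $2t+1$ patterns with at most one entry different from $*$. By (ii) and (d), the affine hull of the corresponding $2t+1$ affine subspaces contains all the points $z(F_x)$. This is why a covering factor $N^{O(1)}$ suffices for exponentially many tours.

## 4 Preliminaries

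### 4.1 Information theory basics

We use the chain rule and the monotonicity and concavity of entropy [3]. We write $\|p-q\|$ for statistical distance and $\mathbf D(p\|q)$ for relative entropy. Pinsker's inequality states that $\|p-q\|^2\le\mathbf D(p\|q)/2$. Since $x\ln(1/x)\le1/e$, we also have

$$\sum_vp(v)\ln_+\frac{p(v)}{q(v)}\le\mathbf D(p\|q)+\frac1e,\tag{6}$$

where $\ln_+=\max(\ln,0)$.

### 4.2 Covered subspaces

Suppose that $C$ is convex and contains an integer point. Then a $\lambda$-covered subspace is also $(\lambda+1)$-covered. The sum of a $\lambda$-covered and a $\lambda'$-covered subspace is $(\lambda+\lambda')$-covered. If $w,w'\in C\cap\mathbb Z^k$, then $\mathbb R(w-w')$ is $1$-covered.

We need two published theorems. A *quotient of rank $d$* is a surjective homomorphism $\psi:\mathbb Z^r\to\mathbb Z^d$ with $d\ge1$, extended linearly.

**Subspace flatness** [17]. *Let $C\subseteq\mathbb R^r$ be a convex body, and let $\rho$ be the least number with $\rho C+\mathbb Z^r=\mathbb R^r$. Then some quotient $\psi$, of rank $d$, satisfies $\operatorname{vol}(\psi(\rho C))\le(c_2\ln^3(r+2))^d$, where $c_2$ is an absolute constant.*

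**Weak polynomial Freiman–Ruzsa theorem** [7]. *There is a constant $c_3\ge1$ such that every finite nonempty $A\subseteq\mathbb Z^d$ with $|A+A|\le e^{h}|A|$ has a subset $A'$ with $|A'|\ge e^{-c_3h}|A|$ and $\dim A'\le c_3h$.*

Put $\varepsilon=1/(10t)$. Call a finite nonempty set $Z$ of lattice points *rich* if, for every rational subspace $V\subseteq\operatorname{dir}Z$, it meets at least $e^{\varepsilon(\dim Z-\dim V)}$ translates of $V$.

**Lemma 4.1.** *There is an integer $\lambda_0=(\ln(k+2)/\varepsilon)^{O(1)}=N^{O(1)}$ such that, for every rich set $Z$ of dimension at most $k$, the space $\operatorname{dir}Z$ is $\lambda_0$-covered by $\operatorname{conv}Z$.*

*Proof.* We may assume that $0\in Z\subseteq\mathbb Z^r$ and that $Z$ spans $\mathbb R^r$, where $r\ge1$. Let $Z_j$ be the $j$-fold sumset of $Z$. Let $\alpha(j)$ be the minimum of $\ln|\psi(Z_j)|/\operatorname{rank}\psi$ over all quotients $\psi$. Richness gives $\alpha(1)\ge\varepsilon$. We claim that

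$$\gamma:=\alpha(2j)-\alpha(j)\ge\frac{\min(\alpha(j),1)}{2c_3+2}.\tag{7}$$

Let $\psi$, of rank $d$, attain $\alpha(2j)$, and put $A=\psi(Z_j)$. Then $|A+A|\le e^{\gamma d}|A|$. We may assume $c_3\gamma\le1/2$. Take $A'$ from the Freiman–Ruzsa theorem. The quotient by $\operatorname{dir}A'$ has rank at least $d/2$. The image of $A$ in it has at most $|A+A'|/|A'|\le e^{(c_3+1)\gamma d}$ points. Hence $\alpha(j)\le(2c_3+2)\gamma$, proving (7).

Now apply subspace flatness to $C=\operatorname{conv}Z$, and let $C'=\psi(\rho C)$. The integer translates of $C'$ cover $\mathbb R^d$, so $C'$ contains a fundamental domain of $\mathbb Z^d$. Its translates by the points of $C'\cap\mathbb Z^d$ are disjoint and lie in $2C'$. Thus $|C'\cap\mathbb Z^d|\le2^d\operatorname{vol}C'$.

For $j\le\rho$ we have $\psi(Z_j)\subseteq C'$, and so $\alpha(j)\le\ln(2c_2\ln^3(r+2))$. By (7), this bound is exceeded after $O(\log(\ln(k+2)/\varepsilon))$ doublings of $j$. This bounds $\rho$ as required. ∎

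**Lemma 4.2.** *Let $V$ be a rational subspace that is $\lambda$-covered by $C$. Let $Z\subseteq C\cap\mathbb Z^k$ be finite and nonempty, and put $d=\dim(V+\operatorname{dir}Z)-\dim V$. Then $Z$ can be partitioned into at most $e^{\varepsilon d}$ cells $Z'$ such that each $V+\operatorname{dir}Z'$ is $(\lambda+\lambda_0)$-covered by $C$.*

*Proof.* Consider the image of $Z$ in the lattice $\mathbb Z^k/(V\cap\mathbb Z^k)$. It has dimension $d$. If it is not rich, it splits into fewer than $e^{\varepsilon d'}$ parts of dimension at most $d-d'$, for some $d'\ge1$. By induction it splits into at most $e^{\varepsilon d}$ rich parts. For the preimage $Z'\subseteq Z$ of such a part, Lemma 4.1 gives

$$V+\operatorname{dir}Z'\subseteq\lambda_0C+\mathbb Z^k+V\subseteq(\lambda_0+\lambda)C+\mathbb Z^k.\qquad∎$$

### 4.3 Planting

To *plant* a word $P$ with $\mu(P)>0$, draw a window from $\mu$ conditioned on beginning with $P$. Put it in a uniformly random one of $T$ slots, and fill the other slots independently from $\mu$.

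**Lemma 4.3.** *Let $P_1,\dots,P_{t'}$, with $t'\le t$, be random words of fixed lengths that satisfy the bound in Proposition 3.3(i). If they are planted independently, the resulting batches are within statistical distance $\eta$ of $t'$ independent samples from $\mu^{\otimes T}$.*

*Proof.* Let $f$ be the joint density of the planted windows with respect to $\mu^{\otimes t'}$. Its marginal $f_I$ on any index set $I$ is at most $M^{|I|}$. The density of the batches is the average of $f$ over all choices of slots.

For two choices of slots that agree exactly on $I$, the product of the two terms has expectation $\mathbb Ef_I^2\le M^{|I|}$. So the density has second moment at most $(1+M/T)^{t'}$. By Cauchy–Schwarz, the statistical distance is at most $\sqrt{tM/T}\le\eta$. ∎

## 5 Proof of Theorem 2.2

We first deduce the theorem from the three propositions. Condition on $\mathcal E$, and call the resulting distribution the *true* distribution. Draw a system from Proposition 3.3.

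Independently for each $i\in[t]$ and $j\in\{0,1,*\}$, plant $P_i^j$ in a batch $B_i^j$. Draw a label $O_i^j$ from the true distribution of $O_i$ given $B_i=B_i^j$, and let $U_i^j$ be the corresponding value of $U_i$. If the batch has true probability zero, use a dummy label and put $U_i^j=\{0\}$.

For an admissible pattern $\omega$, Lemma 4.3 and (c) show that $O^\omega=(O_i^{\omega_i})_{i\in[t]}$ is within $(t+2)\eta$ of the true distribution. Call $\omega$ *realized* if $O^\omega$ has positive true probability. In that case some tour $F^\omega\in\mathcal F$ contains all windows of the selected batches, and every function in

$$U^\omega=R_0+\sum_iU_i^{\omega_i}$$

vanishes at $z(F^\omega)$.

Call a pattern *basic* if at most one entry differs from $*$. Basic patterns are admissible. Let $R_i$ be the sum of all $U_{i'}^j$ with $i'\ne i$. With probability $1-o(1)$, the following hold simultaneously:

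1. The system is proper.
2. Every basic pattern $\omega$ is realized, and $O^\omega$ is good.
3. The set $X$ of all $x$ for which $\omega(x)$ is realized has $|X|>2^{2N-1}$.
4. $(U_i^*+R_0)\cap(R_i+R_0)=R_0$ for every $i$.

Indeed, item 2 fails with probability $O(t^2\eta)$ by (b). Item 3 fails with probability $O(t\eta)$ by Markov's inequality. For item 4, condition on all other gadgets and their labels, which fixes $R_i$. By (ii), Lemma 4.3 and (c), the label $O_i^*$ is then within $2\eta$ of its true marginal. Item 2 implies $\dim R_i\le3tE^*/\eta$. So by (d), the probability that item 2 holds and item 4 fails is at most $4t\eta$.

Fix an outcome satisfying items 1–4, and put $F_x=F^{\omega(x)}$. For a basic pattern $\omega$, let $A^\omega$ be the common zero set of $U^\omega$. It contains the integer point $z(F^\omega)\in C$. All selected batches contain the respective wires, so (5) shows that $\operatorname{dir}A^\omega$ is $\lambda_1$-covered by $C$.

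Let $A$ be the affine hull of the union of these $2t+1$ sets. Then $\operatorname{dir}A$ is $(2t+1)(\lambda_1+1)$-covered by $C$, and this factor is $N^{O(1)}$. It remains to show that $z(F_x)\in A$ for all $x\in X$.

Let $f$ be an affine function vanishing on $A$. Since the sets $A^\omega$ are nonempty, $f\in U^\omega$ for every basic $\omega$. Modulo $R_0$, we can therefore write $f\equiv\sum_if_i$ with $f_i\in U_i^*$. Fix $i$ and $j\in\{0,1\}$. We can also write

$$f\equiv f'+\sum_{i'\ne i}f'_{i'}\qquad\text{with }f'\in U_i^j,\ f'_{i'}\in U_{i'}^*.$$

Comparing the two expressions shows that, for $i'\ne i$, the difference $f_{i'}-f'_{i'}$ lies in both $U_{i'}^*$ and $R_{i'}+R_0$. By item 4 it lies in $R_0$. Thus $f_i\equiv f'$.

We have shown that $f_i\in U_i^j+R_0$ for all $i$ and both $j\in\{0,1\}$. Hence $f\in U^{\omega(x)}$, and $f(z(F_x))=0$. This proves Theorem 2.2. ∎

### 5.1 Proof of Proposition 3.1

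For an outcome of a scheme, put $A=\bigcap_iA(G,O_i)$. Define its *$\lambda$-defect* as the minimum of

$$\dim(V+\operatorname{dir}A)-\dim V$$

over all rational subspaces $V$ that are $\lambda$-covered by $C(B_1,\dots,B_t)$. The defect is a function of $(G,O_1,\dots,O_t)$. It suffices to make its expectation at most $\eta$.

Put

$$E_0=T(\Lambda+3)\ln n,\qquad E_r=(5t)^rE_0,\qquad d_r=2tE_0/(5t)^r.$$

Let $r^*$ be the first index with $d_{r^*}\le\eta$. Then $r^*\le\ln n$, and for $r\le r^*$ the numbers $E_r$ and $L_r=\lceil2tE_r/(\varepsilon d_r)\rceil$ are $K^{O(1)}$. Put $S=tL_{r^*}$. By induction on $r\le r^*$, we construct a scheme with

$$\mathbf H(G)\le SE_r,\qquad\mathbf H(O_i\mid G)\le E_r,\qquad\mathbb E[(r+1)\lambda_0\text{-defect}]\le d_r.\tag{8}$$

The case $r=r^*$ proves the proposition with $\lambda_1=(r^*+1)\lambda_0$.

**Base case.** Let $G$ be constant and $O_i=B_i$. Let $\mathcal F_B$ be the support of $F$ given the batches. Choose a nonempty $\mathcal F'\subseteq\mathcal F_B$ that maximizes $|\mathcal F'|e^{-\dim\mathcal F'/2}$.

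By maximality, an affine subspace of codimension $d$ in $\operatorname{aff}z(\mathcal F')$ contains the images of at most an $e^{-d/2}$ fraction of $\mathcal F'$. So $z(\mathcal F')$ is rich, and its direction space is $\lambda_0$-covered. Its codimension $e'=k-\dim\mathcal F'$ satisfies, by (3) and maximality,

$$e'\le\ln\frac{|\mathcal F|}{|\mathcal F'|}\le\ln\frac{|\mathcal F|}{|\mathcal F_B|}+\frac{e'}2.$$

Hence the expected defect is at most $2\,\mathbf I(F:B_1\dots B_t)\le2tE_0=d_0$.

**Inductive step.** Write $E,d,L$ for $E_r,d_r,L_r$. Consider the *points* $[t]\times\mathbb Z_S$ and the $SL$ *lines*

$$\{(i,\alpha+i\beta):i\in[t]\},\qquad\alpha\in\mathbb Z_S,\quad 0\le\beta<L.$$

Every point lies on $L$ lines. Since $S\ge tL$, two lines share at most one point. Keeping $F$ and $G$ fixed, draw an independent batch at each point $(i,\alpha)$ and form its label with $\phi_i$. Each line then carries an outcome of the current scheme.

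For a line $J$, let $V_J$ attain the defect of this outcome. Apply Lemma 4.2 to $V_J$ and the support of $z(F)$ given this outcome. Make these choices as fixed functions of the outcome. Let $Z_J$ be the cell containing $z(F)$. The support lies in $A$, so the conditional entropy of $Z_J$ given the outcome is at most $\varepsilon d$.

The space $V_J^+=V_J+\operatorname{dir}Z_J$ is $(r+2)\lambda_0$-covered by the convex set belonging to the batches on $J$. Let $U_J$ be the space of affine functions vanishing on $z(F)+V_J^+$. It is determined by $G$, the labels on $J$, and $Z_J$.

Let $\Gamma$ consist of $G$, all labels and all cells. Every $U_J$ is contained in $U(\Gamma)$. So (4) gives

$$\mathbb E\dim\sum_JU_J\le\mathbf H(\Gamma)\le SE+tSE+SL\varepsilon d.\tag{9}$$

For each line, consider the increase in dimension when $U_J$ is added to the sum of all the other spaces. These increases add up to at most $\dim\sum_JU_J$. Thus some fixed line $J^*$ satisfies

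$$\mathbb E\Big[\dim\sum_JU_J-\dim\sum_{J\ne J^*}U_J\Big]\le\frac{2tE}L+\varepsilon d\le2\varepsilon d=d_{r+1}.\tag{10}$$

Define a new scheme as follows.

- The variable $G'$ consists of $G$, the labels at all points outside $J^*$, and the cells of all lines disjoint from $J^*$.
- The label $O_i'$ consists of the old label at the $i$-th point of $J^*$ and the cells of the other lines through this point.

Each of these other lines meets $J^*$ only once. Therefore $O_i'$ is a function of $F$, $G'$ and its own batch, and we indeed have a scheme. Since $L\varepsilon d\le3tE$, we obtain $\mathbf H(O_i'\mid G')\le E+3tE\le E_{r+1}$. By (9), also $\mathbf H(G')\le SE_{r+1}$.

For $J\ne J^*$, the space $U_J$ is determined by $(G',O_i')$ for some $i$, and it vanishes at $z(F)$. So it is contained in $U'=\sum_iU(G',O_i')$. The zero set of $U'$ is $A'=\bigcap_iA(G',O_i')$. Both $A'$ and $z(F)+V_{J^*}^+$ contain $z(F)$, whence

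$$\dim(V_{J^*}^++\operatorname{dir}A')-\dim V_{J^*}^+=\dim(U'+U_{J^*})-\dim U'.$$

The right-hand side is at most the quantity inside the expectation in (10). In every outcome, $V_{J^*}^+$ is a candidate in the definition of the new defect. This proves (8) for $r+1$. ∎

The last step is what allows the iteration. The cell $Z_{J^*}$ only witnesses that a good subspace exists, and it is not recorded in the new scheme. At the next level, the subspace is chosen from the labels alone and costs no further entropy.

### 5.2 Proof of Proposition 3.2

A *round* is a tuple $(O_1,\dots,O_t)$. Draw a sequence of rounds that are independent given $(F,G)$.

Let $e_a$ be the entropy of round $a+1$ given $G$ and the first $a$ rounds. Let $\rho_a$ be the expected increase in dimension when the spaces $U_i$ of round $a+1$ are added to those of the first $a$ rounds. By exchangeability and submodularity, both sequences are nonincreasing. They take values in $[0,E^*]$, using (4) for $\rho_a$.

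Put $T'=T+t+\lceil3tE^*/\eta^2\rceil$. By the pigeonhole principle, there is an $a\le K^{O(1)}$ with

$$(e_a-e_{a+T'})+(\rho_a-\rho_{a+T'})\le\frac{\eta^2}{5T'}.$$

Condition on the values of $G$ and the first $a$ rounds. Let $R_0$ be the sum of all spaces $U_i$ in these rounds. Consider four nonnegative functions of the conditioned values.

1. The deficiency $n\ln n-\mathbf H(F)$. Its mean is at most $2\delta_1n\ln n+K^{O(1)}$.
2. The probability that a fresh round is not good. Its mean is at most $2\eta$.
3. The relative entropy of the next $T'$ rounds with respect to the product of their marginals. Its mean is $\sum_{j<T'}(e_a-e_{a+j})\le\eta^2/5$.
4. The probability that the $T'$ spaces $\sum_iU_i$ of these rounds fail to form a direct sum modulo $R_0$. Its mean is at most $\sum_{j<T'}(\rho_a-\rho_{a+j})\le\eta^2/5$.

By Markov's inequality, we can choose values for which each function is at most five times its mean. Let $\mathcal E$ be this event. Properties (a) and (b) follow.

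By Pinsker's inequality, the next $T'$ rounds are within $\eta$ of being independent. The labels of one round have the same joint distribution as labels $O_1,\dots,O_t$ taken from $t$ different rounds. Likewise, a batch has the same distribution as $T$ windows taken from different rounds. This gives (c).

Finally, suppose that the sum in item 4 is direct. Then, modulo $R_0$, the space $U_i$ meets a fixed space $R$ nontrivially in at most $\dim R$ of the rounds. By exchangeability, this happens in a given round with probability at most $\eta^2+\dim R/T'\le2\eta$. This is (d). ∎

### 5.3 Proof of Proposition 3.3

We first need wires that can have the same node $v$ on either side. They come from the following lemma, proved in Appendix B.

**Lemma 5.1.** *There is a constant $\delta_0>0$ such that the following holds for all large $J$. Let $(X_p)_{p\in\mathbb Z}$ be a stationary process over a finite alphabet $\Sigma$ with*
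$$\mathbf H(X_1\dots X_{2^J})\ge2^J(\ln|\Sigma|-\delta_0J).$$
*Let $\Sigma_0\subseteq\Sigma$ satisfy $\Pr[X_1\in\Sigma_0]\le1/5$. Then there are a word $W$ with $1\le|W|\le2^J$ and symbols $a,b,v\notin\Sigma_0$ such that both $vWb$ and $aWv$ occur with positive probability.*

Let $\mu(W)>0$, and let $P$ arise from $W$ by adding $e$ nodes at its ends. Call $P$ *normal over $W$* if

$$(Kn)^{-e}\le\mu(P)/\mu(W)\le(K/n)^e.$$

Call $(W,v,a,b,c)$ *normal* if both $avWb$ and $Wvc$ are normal over $W$. Since these words have positive probability, such a tuple is a gadget.

**Lemma 5.2.** *There is a length $1\le j\le\Lambda$ with the following property. If $W$ is drawn from $\mu$ on words of length $j$, and $v,a,b,c$ are independent uniform nodes, then $(W,v,a,b,c)$ is normal with probability at least $K^{-7}$.*

*Proof.* Let $(X_p)$ be the walk along $F$ from a uniformly random node. This process is stationary. Put $\Delta=11\delta_1\ln n$, so that $\Delta/\ln K$ is as small a constant as we wish. By (a), $\mathbf H(X_1\dots X_n)\ge n(\ln n-\Delta)$.

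The entropy of a symbol given its $j$ predecessors is nonincreasing in $j$ and at most $\ln n$. It follows that $\mathbf H(X_1\dots X_\Lambda)\ge\Lambda(\ln n-\Delta)$. It also follows that the entropy of a symbol given its $\Lambda+2$ predecessors is at least $\ln n-2\Delta$. The same holds with successors.

Let $q_j$ be the conditional probability of the actual symbol $X_p$ given its $j$ predecessors, and put $q=q_{\Lambda+2}$. We have

$$\Pr\Big[q_j<\frac1{Kn}\Big]\le\frac1K,\qquad\Pr\big[q_j>\sqrt K\,q\big]\le\frac1{\sqrt K},\qquad\Pr\Big[q>\frac{\sqrt K}n\Big]\le\frac{4\Delta+2}{\ln K}$$

for $0\le j\le\Lambda+2$. The second bound uses $\mathbb E[q_j/q]\le1$, and the third uses (6). Call $p$ *regular* if all these $q_j$, and their counterparts for successors, lie in $[1/(Kn),K/n]$. A union bound shows that $p$ is regular with probability at least $19/20$.

For $1\le|W|\le\Lambda$, define

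$$\alpha(W,v)=\sum_{a,b:\ avWb\text{ normal}}\mu(avWb),\qquad\beta(W,v)=\sum_{c:\ Wvc\text{ normal}}\mu(Wvc),$$

where normality is over $W$. We claim that $\sum_{W,v}\min(\alpha,\beta)>1/100$. Suppose not. *Mark* a position $p$ in each of the following cases.

- One of $p-1,p,p+1$ is not regular.
- For some $W=X_{p+1}\dots X_{p+j}$ with $1\le j\le\Lambda$, the word $X_{p-1}X_pWX_{p+j+1}$ is normal over $W$ and $\alpha(W,X_p)\le\beta(W,X_p)$.
- For some $W=X_{p-j}\dots X_{p-1}$ with $1\le j\le\Lambda$, the word $WX_pX_{p+1}$ is normal over $W$ and $\beta(W,X_p)\le\alpha(W,X_p)$.

Each of the last two cases has probability at most $\sum_{W,v}\min(\alpha,\beta)$. So $p$ is marked with probability at most $3/20+2/100<1/5$.

Apply Lemma 5.1 to the process of nodes together with their marks, with $|\Sigma|=2n$ and $2^J=\Lambda$. Its entropy hypothesis holds because $\Delta+\ln2\le\delta_0J$. We obtain $W$ and $v$ such that both $vWb$ and $aWv$ occur with their first and last positions unmarked.

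In an occurrence of $vWb$, regularity and the chain rule show that the extension by the preceding node is normal over $W$. As the position of $v$ is unmarked, $\alpha(W,v)>\beta(W,v)$. An occurrence of $aWv$ gives $\beta(W,v)>\alpha(W,v)$ in the same way. This contradiction proves the claim.

Some length $j$ therefore contributes at least $1/(100\Lambda)\ge1/K$ to the sum. Put $\theta=n\min(\alpha,\beta)/\mu(W)$. For $W$ of length $j$ drawn from $\mu$ and uniform $v$, we have $\mathbb E\theta\ge1/K$. By the upper bound in the definition of normality, at least a $\theta/K^3$ fraction of the pairs $(a,b)$ and a $\theta/K^2$ fraction of the nodes $c$ give normal words. The required probability is thus at least $\mathbb E\theta^2/K^5\ge K^{-7}$. ∎

We now assemble a system. Call the distribution of $(W,v)$ in Lemma 5.2 the *base distribution*. By discarding triples that have too few completions, we find a set $\mathcal T\subseteq[n]^3$ with the following properties.

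- $|\mathcal T|\ge K^{-8}n^3$.
- For $(a,b,c)\in\mathcal T$, the pairs $(W,v)$ that complete it to a normal gadget have base probability at least $K^{-8}$.
- Each pair $(b,c)$ occurring in $\mathcal T$ has at least $K^{-8}n$ extensions $a$ in $\mathcal T$.

Call three pairs $(b,c)$ *poor* if they have fewer than $K^{-65}n$ common extensions $a$. For a uniformly random $a_0$, let $H=\{(b,c):(a_0,b,c)\in\mathcal T\}$, and let $Y$ count the poor ordered triples in $H^3$. Then $\mathbb E|H|\ge K^{-8}n^2$ and $\mathbb EY\le K^{-65}n^6$. So some $a_0$ satisfies

$$|H|-\frac{K^{57}}{2n^4}\,Y\ge\frac{K^{-8}n^2}2.$$

For this choice, $|H|\ge K^{-8}n^2/2$ and $Y\le2K^{-57}n^6$. View $H$ as a bipartite graph. Deleting vertices of degree less than $K^{-8}n/4$ repeatedly leaves a nonempty subgraph of minimum degree at least $n/K^9$.

The random system is chosen in three steps.

1. For each chain, take an independent random walk in this subgraph, starting at a uniformly random $b$-vertex. Its consecutive edges give the ports $(b,c)$ of the consecutive gadgets.
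2. Choose each port $a$ uniformly among the common extensions of the one or three pairs $(b,c)$ that belong to it.
3. For each gadget, independently draw $(W,v)$ from the base distribution conditioned on giving a normal gadget.

Each vertex in step 1 takes any given value with conditional probability at most $K^9/n$. Hence the three pairs of a given equation are poor with probability at most $2K^{-57}K^{54}=2K^{-3}$. We condition step 1 on the event that no equation is poor. This event has probability at least $1/2$.

Each choice in step 2 then has conditional probability at most $K^{65}/n$. Each choice in step 3 has conditional probability at most $K^8\mu(W)/n$. The last bound gives (ii). It also gives (iii), since every fixed position of a word drawn from $\mu$ is uniform, so that the system is improper with probability at most $t^2K^8/n$.

For (i), the words of an admissible pattern specify disjoint sets of random choices. A word $p$ that adds $e\in\{2,3\}$ nodes to its wire $W$ specifies $(W,v)$ and $e-1$ ports. By normality, it contributes a factor at most

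$$\frac{K^8\mu(W)}n\Big(\frac{K^{65}}n\Big)^{e-1}\le K^{141}\mu(p).$$

A wire alone contributes at most $K^8\mu(W)$. The conditioning in step 1 costs one further factor $2$, which is absorbed in $M=K^{142}$. ∎

## A Lower Bounds for Semidefinite Formulations

Improving on [12], Kothari & Lin [11, Theorem 2.1] proved the following. Consider a semidefinite relaxation of Max-3XOR on $N'$ variables whose feasible region does not depend on the instance. If its value is at most $0.9$ on every instance with optimum at most $0.6$, then its size is $\exp(\Omega(N'/\log^2N'))$.

Put $N'=\lceil\log^2s\rceil$ and $N=N'+\binom{N'}2$. Index $N$ Boolean variables as $x_i$ and $x_{ij}$. The quadratic polynomial

$$\Psi=\sum_{i<j}(x_ix_j-2x_ix_{ij}-2x_jx_{ij}+3x_{ij})$$

takes nonnegative integer values on $0/1$ points. It vanishes exactly when $x_{ij}=x_ix_j$ for all $i<j$.

The fraction of satisfied constraints of an instance is a cubic polynomial. Replace each monomial $x_ix_jx_l$ by $x_{ij}x_l$. This gives a quadratic polynomial $f$ whose coefficients have absolute sum at most an absolute constant $c_4$. Then $f-c_4\Psi$ is at most the optimum of the instance on all $0/1$ points. This is a valid inequality for $\mathrm{COR}(N)$ with bounded coefficients.

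Suppose that a semidefinite formulation of size $s$ has so few integer variables that Theorem 1.2 applies. Intersect $Q\cap L$ with the hyperplane on which the linearization of $\Psi$ vanishes. The result contains a lift of every assignment. On it, the linearization of $f$ exceeds the optimum by at most $O(N^{-2})$.

This is a relaxation of size at most $s+1$, where one extra diagonal entry accounts for constant terms. It contradicts the theorem of Kothari & Lin. Since $\log N=O(\log\log s)$, the semidefinite case of Theorem 1.1 follows. ∎

## B Proof of Lemma 5.1

For an interval $I$ and $p\in I$, let $r_p^I$ be the conditional distribution of $X_p$ given the earlier symbols in $I$. Let $r^I$ be the average of these random distributions over $p\in I$. Define $l_p^I$ and $l^I$ in the same way using the later symbols. For $|I|=2^i$, put

$$h_i=2^{-i}\mathbf H(X_I),\qquad g_i=\mathbb E\,\mathbf H(r^I),\qquad g_i'=\mathbb E\,\mathbf H(l^I).$$

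The sequence $h_i$ is nonincreasing. With $\Delta=\delta_0J$, concavity shows that all three quantities lie in $[\ln|\Sigma|-\Delta,\ln|\Sigma|]$ for $i\le J$.

We will find a scale at which the forward and backward averages nearly agree. First we bound the effect of additional conditioning.

**Claim B.1.** *Let $Z$ be another random variable. Let $\tilde r_p$ be the distribution of $X_p$ given $Z$ and the earlier symbols in $I$, and let $\tilde r$ be the average over $p\in I$. Then*
$$\mathbb E\,\mathbf H(\tilde r)\ge\mathbb E\,\mathbf H(r^I)-3-2\,\mathbf I(X_I:Z)/|I|.$$

*Proof.* Write $I=[\ell]$ and $r_p=r_p^I$. Let $S_p=r_1+\dots+r_p$ and $\tilde S_p=\tilde r_1+\dots+\tilde r_p$. For $x,y\ge0$, the difference $(x+y)\ln(x+y)-x\ln x$ lies between $y\ln(x+y)$ and $y\ln(x+y)+y$. Summing gives

$$\ell\,\mathbf H(r^I)\le\ell\ln\ell-\sum_{p,v}r_p(v)\ln S_p(v),\qquad\ell\,\mathbf H(\tilde r)\ge\ell\ln\ell-\ell-\sum_{p,v}\tilde r_p(v)\ln\tilde S_p(v).$$

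The function $S_p$ is determined by $X_1,\dots,X_{p-1}$. Hence $\sum_vr_p(v)\ln S_p(v)$ and $\sum_v\tilde r_p(v)\ln S_p(v)$ have the same expectation, namely $\mathbb E\ln S_p(X_p)$. Therefore

$$\ell\,\big(\mathbb E\,\mathbf H(r^I)-\mathbb E\,\mathbf H(\tilde r)\big)\le\ell+\mathbb E\sum_{p,v}\tilde r_p(v)\ln\frac{\tilde S_p(v)}{S_p(v)}.\tag{11}$$

Fix an outcome and a symbol $v$, and omit $v$ from the notation. For $y\ge0$, let $m_y$ be the sum of $\tilde r_p$ over all $p$ with $\tilde r_p>e^yr_p$. If $\tilde S_p>2e^yS_p$, then these indices contribute more than half of $\tilde S_p$, so $\tilde S_p\le2m_y$. Taking the last such $p$ shows that all indices with $\tilde S_p>2e^yS_p$ have total $\tilde r$-weight at most $2m_y$. Integrating over $y$ yields

$$\sum_p\tilde r_p\ln\frac{\tilde S_p}{S_p}\le\ln2\sum_p\tilde r_p+2\sum_p\tilde r_p\ln_+\frac{\tilde r_p}{r_p}.$$

Sum over $v$, and use (6) together with $\mathbb E\sum_p\mathbf D(\tilde r_p\|r_p)=\mathbf I(X_I:Z)$. The claim follows from (11), since $1+\ln2+2/e<3$. ∎

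**Choice of a scale.** Put $D=2^{14}$, $\theta=D^{-1/2}=1/128$, $\delta_0=1/(2D^2)$ and $R=\lfloor J/D\rfloor-1$. For large $J$ we have $\Delta\le R/D$.

For $i\in\{D,2D,\dots,RD\}$, take an interval $I$ of length $2^{i+D}$. For $i\le j\le i+D$, divide it into blocks of length $2^j$ and average the distributions $r_p^I$ within each block. Let $\gamma_j$ be the expected entropy of this average for a uniformly random block. Define $\gamma_j'$ in the same way from $l_p^I$. These numbers also depend on $i$.

We have $\gamma_{i+D}=g_{i+D}$. Applying Claim B.1 to each block of length $2^i$, with $Z$ the preceding part of $I$, gives

$$\gamma_i\ge g_i-3-2(h_i-h_{i+D}).$$

By Pinsker's inequality, any two distributions satisfy

$$\mathbf H\big(\tfrac{p+q}2\big)-\tfrac12\big(\mathbf H(p)+\mathbf H(q)\big)\ge\tfrac12\|p-q\|^2.$$

Thus $\gamma_{j+1}-\gamma_j$ is at least half the mean squared distance between the averages on the two halves of a block of length $2^{j+1}$. The same statements hold for $\gamma_j'$ and $g_i'$.

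By telescoping, the sum over all $R$ values of $i$ of

$$D(h_i-h_{i+D})+(\gamma_{i+D}-\gamma_i)+(\gamma'_{i+D}-\gamma'_i)$$

is at most $(D+6)\Delta+6R\le8R$. All three terms are nonnegative. So we can fix $i$ and $j\in[i,i+D)$ with

$$h_i-h_{i+D}\le8\theta^2,\qquad\gamma_{j+1}-\gamma_j\le8\theta^2,\qquad\gamma'_{j+1}-\gamma'_j\le8\theta^2.$$

Put $\ell=2^j$. The averages on the two halves of a block of length $2\ell$ have mean distance at most $4\theta$. Now replace $r_p^I$ by the distribution that conditions only on the earlier symbols in the block of length $\ell$ containing $p$. The mean relative entropy between the two is $h_j-h_{i+D}\le8\theta^2$, so their mean distance is at most $2\theta$. By stationarity, the intervals $I_1=[1,\ell]$ and $I_2=[\ell+1,2\ell]$ therefore satisfy

$$\mathbb E\|r^{I_1}-r^{I_2}\|\le8\theta,\qquad\mathbb E\|l^{I_1}-l^{I_2}\|\le8\theta.\tag{12}$$

**Comparing the two directions.** We have $\mathbf I(X_{I_1}:X_{I_2})=2\ell(h_j-h_{j+1})\le16\theta^2\ell$. Let $\hat r$ and $\tilde l$ be the versions of $r^{I_2}$ and $l^{I_2}$ in which every term is additionally conditioned on $X_{I_1}$. Let $\hat l$ be the version of $l^{I_1}$ additionally conditioned on $X_{I_2}$. By the chain rule and Pinsker's inequality,

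$$\mathbb E\|\hat r-r^{I_2}\|,\quad\mathbb E\|\tilde l-l^{I_2}\|,\quad\mathbb E\|\hat l-l^{I_1}\|\ \le\ 3\theta.\tag{13}$$

The set $A=\{v:r^{I_1}(v)>l^{I_1}(v)\}$ is determined by $X_{I_1}$. Hence $\mathbb E\hat r(A)$ and $\mathbb E\tilde l(A)$ both equal the expected fraction of positions in $I_2$ whose symbol lies in $A$. By (12) and (13),

$$\mathbb E\|r^{I_1}-l^{I_1}\|=\mathbb E\big[r^{I_1}(A)-l^{I_1}(A)\big]\le22\theta.$$

Using (12) and (13) again gives $\mathbb E\|\hat l-\hat r\|\le36\theta<0.3$. Equivalently,

$$\mathbb E\sum_v\min(\hat l(v),\hat r(v))>0.7.$$

Discard the symbols $v\in\Sigma_0$. In both averages, also discard the terms belonging to positions $p$ with $X_p\in\Sigma_0$, and discard the position $\ell$. This removes expected mass at most $3/5+1/\ell<0.7$.

Consequently there are an outcome of positive probability, positions $p<\ell<p'\le2\ell$ with $X_p,X_{p'}\notin\Sigma_0$, and a symbol $v\notin\Sigma_0$ with two properties. The symbol $v$ has positive probability at position $p$ given $X_{p+1}\dots X_{2\ell}$. It also has positive probability at position $p'$ given $X_1\dots X_{p'-1}$. The lemma follows with $W=X_{p+1}\dots X_{p'-1}$, $a=X_p$ and $b=X_{p'}$. ∎
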